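\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantum Cloning between the Horizons of Charged Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cloning thought experiment is studied between the event horizon and the
inner horizon of a charged black hole, where it has been regarded as
impossible. For Reissner-Nordstr\"om and two-dimensional dilaton black holes we
determine, up to a bounded additive term, how long a radially moving observer
can wait outside and still receive a qubit in this region. To hide cloning, the
information retention time must be at least
$(\kappa_+^{-1}+\kappa_-^{-1})\ln(S/N)$ to leading order. Here $\kappa_\pm$ are
the two surface gravities, $S$ is the entropy and $N$ is the number of radiating
fields. For every nonzero subextremal charge this exceeds the Hayden-Preskill
time $\kappa_+^{-1}\ln(S/N)$. Under the usual idealization of fast decoding, one
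observer can therefore compare the two copies with energies far below the
gravitational cutoff and without crossing the inner horizon. We also prove, for
the nonlinear semiclassical equations in the Polyakov approximation, that
evaporation leaves the curvature in both laboratories almost unchanged.
\\
\textbf{Keywords}: no-cloning theorem, black hole complementarity, inner
horizon, scrambling time\\
PACS numbers: 03.67.-a, 04.62.+v, 04.70.Dy
\end{abstract}

\maketitle

\section{Introduction}

Whether a black hole destroys what falls into it has been debated since the work
of Hawking \cite{Hawking}. If evaporation is unitary and the horizon is smooth,
an infalling qubit seems to end up both in the radiation and in the interior,
against the no-cloning theorem \cite{WZ}. Black hole complementarity \cite{STU}
accepts both descriptions on the ground that nobody can compare them.

Susskind and Thorlacius tested this idea as follows \cite{ST}. Alice carries a
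qubit across the horizon and sends it outward. Bob recovers the same qubit from
the radiation and then jumps in to meet her signal. In a Schwarzschild black
hole he reaches the singularity first, unless the signal is super-Planckian.
Hayden and Preskill \cite{HP} and Sekino and Susskind \cite{SS} found that this
protection only just survives for an old black hole, which returns a qubit after
a time logarithmic in the entropy. The coefficient of the logarithm was later
derived from quantum extremal surfaces \cite{Pen,AEMM}.

Ge and Shen \cite{GS} carried the experiment over to Reissner-Nordstr\"om (RN)
and two-dimensional (2D) dilaton black holes, with a retention time comparable
to the lifetime. They concluded that cloning is undetectable between the
horizons and detectable inside the inner horizon. They left open whether the
latter region can be reached, since the inner horizon is unstable
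\cite{PI,HWZ}. Hong, Hwang, Stewart and Yeom \cite{HHSY} included evaporation
numerically (see also \cite{HHYZ}). They found trans-Planckian curvature at the
inner horizon, and their duplication experiment needs of order $\exp M^2$
massless fields to pass it. Yeom and Zoe \cite{YZ} obtained a violation for
neutral black holes, again by making the number $N$ of fields large. Large $N$,
however, also raises the cutoff length of gravity from the Planck length
$\ell_P$ to $\sqrt N\ell_P$, as Dvali and Gomez inferred from this same
experiment \cite{DG}.

In this paper we show that, for an old charged black hole, the experiment can be
completed before the inner horizon is reached. It works for any $N\ge1$, and
every length involved is much larger than $\sqrt N\ell_P$. The reason is that
Bob's permitted waiting time contains a second logarithm, set by the inner
horizon, which has no counterpart in the retention time. Section II finds the
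optimal waiting time for an RN black hole and constructs the signal. Section III
controls the backreaction of the Hawking flux. Section IV treats the 2D dilaton
black hole.

Three idealizations are kept from the standard experiment. The retention time is
an input from quantum gravity. The time spent handling and decoding the
radiation is neglected. The laboratories and the signal are test systems.

\section{A thought experiment between the horizons of an RN black hole}

We set $G=c=1$ and $\hbar=\ell_P^2$, and measure lengths in units of the event
horizon radius $r_+$. For $0<Q<M$, with $Q$ electric or magnetic, the metric is
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
f=\frac{(r-r_+)(r-r_-)}{r^2}.
\end{equation}
The surface gravities $\kappa_\pm=|f'(r_\pm)|/2$ have the ratio
\begin{equation}
\rho=\kappa_+/\kappa_-=r_-^2/r_+^2\in(0,1).
\end{equation}
Only three properties of $f$ will be needed:
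\begin{enumerate}
\item[(a)] $f$ has simple zeros at $r_\pm$ and is negative between them;
\item[(b)] $0<f<\min(1,r-r_+)$ and $f'>0$ for $r>r_+$;
\item[(c)] $f'\ge-2\kappa_-$ for $r_-\le r\le r_+$.
\end{enumerate}
The first two are immediate. For the third, $f'=2(Mr-Q^2)/r^3$ is negative only
for $r<Q^2/M$, and there it is increasing.

Fix $r_0>r_+$, and fix $r_1\in(r_-,r_+)$ such that $f'>0$ on $[r_1,r_0]$. The
letters $c,C$ denote positive constants that depend only on $Q/M$ and these
choices. We write $X\asymp Y$ for $cY\le X\le CY$. Let $\mathcal B$ be the
region $r_-<r<r_+$, and define there
\begin{equation}
x=\int_{r_1}^r\frac{dr}{f},\qquad u=2x-v,\qquad
U=e^{\kappa_+u},\qquad V=e^{\kappa_+v}.
\end{equation}
The time $x$ runs from $-\infty$ at $r_+$ to $+\infty$ at $r_-$. The coordinates
$U,V$ extend smoothly across the event horizon $U=0$. The metric becomes
$-|f|\,du\,dv+r^2d\Omega^2$, so $u$ and $v$ never decrease along a
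future-directed causal curve. By (a),
\begin{equation}\label{fasym}
|f|\asymp e^{\kappa_+(u+v)}\quad(x\le0),\qquad
|f|\asymp e^{-\kappa_-(u+v)}\quad(x\ge0).
\end{equation}

Alice and Bob come from $r\ge r_0$ along radial worldlines, with proper
accelerations at most $a_A$ and $a_B$. Alice crosses the event horizon at $v=0$
and Bob at $v=\Delta$. Alice needs a proper time $\ell_A$ inside $\mathcal B$ to
send her qubit. Bob needs a proper time $\ell_B$ inside $\mathcal B$ after
receiving it. We call the delay $\Delta$ \emph{feasible} if, for some such
worldlines, a causal curve joins an event of Alice at least $\ell_A$ after her
entry to an event of Bob at least $\ell_B$ before his exit. The curve need not
be radial. For each observer we assume
\begin{equation}\label{range}
1\le a\le1/\ell,\qquad \ell\le\ell_0,
\end{equation}
where $\ell_0$ is a small constant. Thus the acceleration never exceeds the
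frequency scale $1/\ell$ of the apparatus.

We first bound $\Delta$ from above. Let a dot denote $d/d\tau$, let
$w=\dot v>0$, and let $\alpha$ be the outward proper acceleration. The equation
of motion $\ddot v+f'\dot v^2/2=\alpha\dot v$ is linear when $v$ is used as the
parameter:
\begin{equation}\label{w}
\frac{dw}{dv}=-\frac{f'}{2}\,w+\alpha,\qquad |\alpha|\le a .
\end{equation}
At the last passage through $r_0$ we have $\dot r\le0$, so
$fw^2=1+2w\dot r\le1$. On $[r_1,r_0]$ the coefficient $f'$ has a positive
minimum. Hence
\begin{equation}\label{wbound}
w\le Ca\qquad\text{as long as } r\ge r_1 .
\end{equation}

Start Alice's clock at the horizon, where $U=0$ and $V=1$. While $x\le0$ and
$\tau\le\ell_A\le1/a_A$, Eq.~(\ref{wbound}) gives $V\le C$ and $\dot V\le Ca_A$.
The normalization of her velocity reads $\dot U\dot V=\kappa_+^2UV/|f|\ge c$,
so $\dot U\ge c/a_A$. The emission event therefore has $U\ge c\ell_A/a_A$. If
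she reaches $x=0$ before $\tau=\ell_A$, then $U=1/V\ge c$ there and the same
bound holds. In either case the emission takes place at
\begin{equation}\label{uA}
u_A\ge-\kappa_+^{-1}\ln(a_A/\ell_A)-C .
\end{equation}

For Bob, Eq.~(\ref{w}) and (c) give $dw/dv\le\kappa_-w+a_B$ in $\mathcal B$.
With the initial value (\ref{wbound}), this yields
$w\le Ca_Be^{\kappa_-(v-\Delta)}$. By Eq.~(\ref{fasym}),
$|f|\le Ce^{-\kappa_-(u+v)}$ throughout $\mathcal B$. The dependence on $v$
cancels in the product:
\begin{equation}
\frac{d\tau}{du}=|f|\,w\le Ca_B\,e^{-\kappa_-(u+\Delta)} .
\end{equation}
Integrating from the reception event $u_B$ onward gives
$\ell_B\le Ca_Be^{-\kappa_-(u_B+\Delta)}$. Causality requires $u_B\ge u_A$.
Every feasible delay thus obeys $\Delta\le\Delta_*+C$, where
\begin{equation}
\Delta_*=\frac1{\kappa_+}\ln\frac{a_A}{\ell_A}
        +\frac1{\kappa_-}\ln\frac{a_B}{\ell_B}.
\end{equation}

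We next show that this bound is attained. An infalling radial worldline is
specified by its Killing energy per unit mass $\varepsilon(r)$, through
\begin{equation}\label{eps}
\dot r=-\sqrt{\varepsilon^2-f},\qquad
w=\frac1{\varepsilon+\sqrt{\varepsilon^2-f}},\qquad
\alpha=\frac{d\varepsilon}{dr}.
\end{equation}
We choose
\begin{equation}\label{paths}
\varepsilon_A=\min\{1,\;a_A^{-1}+a_A\max(r-r_+,0)\},\qquad
\varepsilon_B=\min\{1,\;a_B^{-1}+a_B(r-r_-)\}.
\end{equation}
Alice brakes just outside the event horizon and then falls freely. Bob falls
freely and brakes just before the inner horizon. For $a=1$ there is no braking
at all. The acceleration limits are respected. Since
$a^{-1}+ay\ge2\sqrt y$, property (b) gives $\varepsilon^2>f$, so neither
observer turns around.

Inside the horizon Alice has $\varepsilon=1/a_A$, and $\ddot r=-f'/2$ is
bounded. For $\tau\le\ell_A$ it follows that $|\dot r|\asymp1/a_A$,
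$w\asymp a_A$, $v=O(1)$ and $|f|\asymp\tau/a_A$. Using Eq.~(\ref{fasym}) and
$\dot u=1/(|f|w)$, we find
\begin{equation}\label{Alice}
u=-\kappa_+^{-1}\ln(a_A/\tau)+O(1),\qquad \dot u\asymp1/\tau .
\end{equation}

For Bob put $y=r-r_-$. In $\mathcal B$ we have $|f|\le Cy\le C\varepsilon_B^2$,
so $|\dot r|\asymp\varepsilon_B$ and $w\asymp1/\varepsilon_B$. The advanced time
he spends in $\mathcal B$ is at most
\begin{equation}\label{vspent}
\int_{r_-}^{r_+}\frac{dr}{\varepsilon_B^2}\le r_+-r_-
+\int_0^\infty\frac{dy}{(a_B^{-1}+a_By)^2}=r_+-r_-+1 .
\end{equation}
Hence $v=\Delta+O(1)$ along his whole passage. Let $s$ be his remaining proper
time in $\mathcal B$. Then $a_B^{-1}\le dy/ds\le C(a_B^{-1}+a_By)$. For
$s\le2\ell_B\le2/a_B$ this gives $\varepsilon_B\asymp1/a_B$ and
$|f|\asymp y\asymp s/a_B$. Therefore
\begin{equation}\label{Bob}
u=-\Delta+\kappa_-^{-1}\ln(a_B/s)+O(1),\qquad \dot u\asymp1/s .
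\end{equation}

Let $u_*$ be Alice's value of $u$ at $\tau=\ell_A$. Choose $\Delta$ so that Bob
reaches $u_*$ at $s=\ell_B$. Equations (\ref{Alice}) and (\ref{Bob}) give
$\Delta=\Delta_*+O(1)$, and the outgoing ray $u=u_*$ joins the two events. We
have proved the following.

\emph{Uniformly in the range (\ref{range}), the supremum of the feasible delays
is}
\begin{equation}\label{main}
\Delta_{\max}=\frac1{\kappa_+}\ln\frac{a_A}{\ell_A}
             +\frac1{\kappa_-}\ln\frac{a_B}{\ell_B}+O(1).
\end{equation}
The first term is the one familiar from Refs.~\cite{ST,HP,SS}. The second arises
because outgoing rays accumulate on the inner horizon instead of ending on a
singularity. Late infallers meet them with a growing blueshift, which is the
effect behind the shock wave of Marolf and Ori \cite{MO}. If $\Delta$ is
comparable to the lifetime, Eq.~(\ref{main}) forces an exponentially small
$\ell$, in agreement with Ref.~\cite{GS}. We shall apply it to much shorter
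delays.

Causal contact alone does not transmit a qubit, so we now construct the signal.
By Eqs.~(\ref{Alice}) and (\ref{Bob}) there is a constant $c_0$ such that Alice
crosses the strip $u_*-c_0\le u\le u_*$ during $\ell_A/2\le\tau\le\ell_A$, and
Bob crosses it during $2\ell_B\ge s\ge\ell_B$. In either rest frame the strip
has a width of order $\ell$.

Let the radiating matter include a massless 2D Dirac field. In any conformal
metric its rescaled outgoing component $\chi$ depends only on $U$, and
$\{\chi(U),\chi^\dagger(U')\}=\delta(U-U')$. Take two fixed real orthonormal
smooth functions $g_1,g_2$ supported in $(e^{-\kappa_+c_0},1)$. With
$U_*=e^{\kappa_+u_*}$, set
\begin{equation}
\varphi_j(U)=U_*^{-1/2}g_j(U/U_*),\qquad b_j=\int\varphi_j\chi\,dU .
\end{equation}
The same two operators $b_j$ are accessible in both laboratories. Each
laboratory has a register of two fermion modes $d_1,d_2$, and Alice's qubit is
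one fermion shared between hers. Each observer applies the charge-conserving
swap
\begin{equation}\label{swap}
W=\exp\Big[\frac\pi2\sum_j(d_j^\dagger b_j-b_j^\dagger d_j)\Big],\qquad
W^\dagger d_jW=b_j,\qquad W^\dagger b_jW=-d_j .
\end{equation}
Then $W_A^\dagger W_B^\dagger d_j^B\,W_BW_A=-d_j^A$. Bob's register receives
Alice's qubit exactly, whatever the state of the field.

The energy cost follows from scaling. The swap replaces $\chi$ by
$\chi-\sum_j\varphi_j(b_j+d_j)$. In the Unruh state the outgoing field is in the
vacuum defined by $U$, which is invariant under $U\to\lambda U$. By Wick's
theorem the change of the 2D flux $\langle T_{UU}\rangle$ is therefore
$\hbar U_*^{-2}\Theta(U/U_*)$, where $\Theta$ is smooth, bounded, supported in
the strip and independent of $U_*$. The change of $\langle T_{uu}\rangle$ is
thus $O(\hbar)$. The energy measured by either observer is
$\int\delta\langle T_{uu}\rangle\dot u^2d\tau=O(\hbar/\ell)$.

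In four dimensions one must also ask whether the signal fits into a small
laboratory. If $\chi$ models an $s$-wave, the laboratories have to be idealized
as spherical shells. A magnetic charge removes this idealization. A single free
massless Dirac field in a monopole background with $N$ flux quanta contains $N$
massless 2D Dirac fields \cite{MMP,Mal}. They form the lowest Landau level, move
along the field lines without scattering, and carry spin $(N-1)/2$ under
rotations. The state of highest weight has angular density proportional to
$\cos^{2(N-1)}(\theta/2)$. Its weight outside the cap $\theta\le\theta_0$ is
\begin{equation}\label{cap}
\cos^{2N}(\theta_0/2)\le e^{-N\theta_0^2/4}.
\end{equation}
We use this state for $\chi$, put both observers on its axis, and take
$\theta_0=c\ell$. A smeared fermion operator has the norm of its smearing
function. Cutting the modes off at the laboratory walls therefore changes $W$,
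and all probabilities, by $O(e^{-cN\ell^2})$. Here and below we neglect
fluctuations of the gauge field.

It remains to compare Eq.~(\ref{main}) with the retention time. Let $N$ count
the massless 2D fields into which the hole radiates, let $S=\pi r_+^2/\ell_P^2$,
and define
\begin{equation}
P=\frac{N}{12S}\ll1,\qquad L=\ln(1/P).
\end{equation}
The cutoff length $\sqrt N\ell_P$ is of order $\sqrt P$. After the Page time, a
qubit that enters at $v=0$ can be decoded at $r_0$ from the advanced time
\begin{equation}\label{tR}
t_R=\kappa_+^{-1}L+O(1)
\end{equation}
onward \cite{HP,Pen,AEMM}.

We take Eq.~(\ref{tR}) as an input, but recall the leading-order calculation of
Ref.~\cite{Pen} to show why $\kappa_-$ is absent. Write the radial metric as
$-e^{2\sigma}dU\,dv$. Suppose the radiation has been collected up to the event
$(U_b,v_b)$ at $r_0$, so that $-U_b\asymp e^{-\kappa_+v_b}$. The generalized
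entropy of a sphere at $(U,v)$ is
\begin{equation}
S_{\rm gen}/S=r^2+2P\sigma+2P\ln(U-U_b)+2P\ln(v_b-v)+\text{const}.
\end{equation}
Near the event horizon $\sigma\simeq\kappa_+v/2+\text{const}$ and
$r^2\simeq1-P\kappa_+v/2-\beta UV$, with $\beta\asymp1$. For $v_b-v\gg1$ the
extremum lies at $\beta V(U-U_b)=2P$ and $\beta UV=P/2$. This gives
$v=v_b-\kappa_+^{-1}L+O(1)$. According to entanglement wedge reconstruction, the
radiation encodes the interior at larger $U$ and smaller $v$. Alice's emission,
at $v=O(1)$ and $U\gg P$, belongs to that region once $v_b\ge t_R$. Bob's
subsequent fall from $r_0$ to $r_+$ adds only $O(1)$ to his advanced time.

Now take $\ell_A=\ell_B=\ell=P^\gamma$. The scale $\ell$ is parametrically
larger than the cutoff length exactly when $\gamma<1/2$. Put $n=1$ for an
observer with $a=1$, who may fall freely, and $n=2$ for one who brakes with
$a=1/\ell$. Equations (\ref{main}) and (\ref{tR}) give
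\begin{equation}\label{margin}
\Delta_{\max}-t_R=\big[\gamma(n_A+\rho\,n_B)-1\big]\frac{L}{\kappa_+}+O(1).
\end{equation}
The threshold is thus $\gamma_c=1/(n_A+\rho\,n_B)$:
\begin{center}
\begin{tabular}{l|cc}
 & Bob falls freely & \quad Bob brakes\\ \hline
Alice falls freely & $1/(1+\rho)$ & \quad $1/(1+2\rho)$\\
Alice brakes & $1/(2+\rho)$ & \quad $1/(2+2\rho)$
\end{tabular}
\end{center}
If both observers fall freely, then $\gamma_c>1/2$, because $\kappa_->\kappa_+$,
and complementarity is safe. If Alice brakes, the formal neutral value $\rho=0$
reproduces the marginal result $\gamma_c=1/2$ of Refs.~\cite{HP,SS}. Any
$\rho>0$ lowers this threshold below $1/2$.

\emph{For every fixed $0<Q/M<1$, every $\gamma$ with
$1/(2+2\rho)<\gamma<1/2$ and all sufficiently small $P$, Bob can wait longer
than $t_R$ and still receive Alice's qubit between the horizons. If
$\gamma>1/(2+\rho)$ he can do so in free fall.}

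For a magnetic black hole at fixed gauge coupling, $N\asymp1/\ell_P$ and
$P\asymp1/N$. Then $N\ell^2\asymp P^{2\gamma-1}$ tends to infinity. By
Eq.~(\ref{cap}), the conclusion holds for laboratories of size $\ell$ in all
three directions.

To test cloning, let a referee prepare Alice's qubit in a uniformly random pure
state and reveal that state to Bob only for the final measurement. Bob projects
the decoded qubit and the received qubit onto it. For any quantum channel from
one qubit to two, the mean success probabilities obey
\begin{equation}\label{clone}
F_1+F_2\le5/3 .
\end{equation}
This follows by symmetrizing the channel and applying the optimal universal
cloning fidelity $5/6$ \cite{Bruss}. In our experiment decoding gives $F_1\to1$,
while Eq.~(\ref{swap}) gives $F_2\to1$.

\section{The thought experiment on an evaporating RN black hole}

Bob comes close to the inner horizon, so we must check that the geometry
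survives there. We use the model of Ref.~\cite{HHSY}: spherically symmetric
Einstein-Maxwell theory at fixed charge, sourced by the Polyakov stress tensor
of $N$ fields. For $ds^2=-e^{2\sigma}du\,dv+r^2d\Omega^2$ the evolution
equations are
\begin{eqnarray}
(r^2-P)\,\sigma_{uv}&=&r_ur_v+\tfrac14e^{2\sigma}(1-2Q^2/r^2),\label{E1}\\
(r^2+2P\sigma)_{uv}&=&-\tfrac12e^{2\sigma}(1-Q^2/r^2).\label{E2}
\end{eqnarray}
They are Eqs.~(A.22) and (A.25) of that paper without the classical scalar
field. The remaining equations are constraints on the initial data.

Let bars denote the RN solution, with $e^{2\bar\sigma}=|f|$. From now on $f$
means $f(\bar r)$. Define
\begin{equation}
\xi=r-\bar r,\qquad \psi=\sigma-\bar\sigma .
\end{equation}
We give data on the event horizon $U=0$ and on the ingoing ray $v=0$. The
coordinates can be chosen so that $\psi=0$ on both, and we match $r$ and $r_U$
to RN at their intersection. For a fixed large $K$ we assume
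\begin{eqnarray}
|r_v|+|r_{vv}|&\le&CP\qquad(U=0,\ |v|\le KL),\label{data1}\\
|\xi|+|\xi_U|+|\xi_{UU}|&\le&CP\qquad(v=0,\ |U|\le K).\label{data2}
\end{eqnarray}
Constants may now depend on $K$ as well. These conditions describe a smooth
horizon that shrinks at no more than the Hawking rate, and they hold in the
Unruh state. Indeed, the constraint on the horizon is then
$r_{vv}=\kappa_+r_v+P\kappa_+^2/4r$, whose non-growing solution has
$r_v\simeq-P\kappa_+/4$. The constraint on the ingoing ray is the linear RN
equation for $r$ with a source of order $P$.

The worldlines (\ref{paths}), from the event horizon to the end of the
experiment, lie in the rectangle
\begin{equation}
\mathcal D=\{0\le U\le1,\ 0\le v\le KL\}.
\end{equation}
Its size grows with $L$, so ordinary continuous dependence on the data does not
suffice. A general stability estimate would allow errors to grow by a power of
$1/P$.

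We first remove the first derivatives from the equations, by a field
redefinition of the kind used by de Alwis and by Bilal and Callan \cite{dABC}.
Put $\zeta=\sqrt{r^2-P}$ and define $h_P$ by $h_P'=2/(r+\zeta)$ and $h_P(1)=0$.
Then $h_0=\ln r$, and
\begin{equation}
2-\frac{Ph_P'}{r}=\frac{2\zeta}{r},\qquad
h_P''-\frac{h_P'}{r}=-\frac{2}{r\zeta}.
\end{equation}
Expand $(2\sigma+h_P(r))_{uv}$, eliminate $r_{uv}$ by Eq.~(\ref{E2}), and then
eliminate $\sigma_{uv}$ by Eq.~(\ref{E1}). The terms in $r_ur_v$ cancel, leaving
\begin{equation}\label{E3}
(2\sigma+h_P(r))_{uv}=e^{2\sigma}
\left[\frac{1-2Q^2/r^2}{2r\zeta}-\frac{1-Q^2/r^2}{2r(r+\zeta)}\right].
\end{equation}

As unknowns we take
\begin{equation}
z=(z_1,z_2)=\big(r^2-\bar r^2+2P\psi,\ \ 2\psi+h_P(r)-\ln\bar r\big).
\end{equation}
At $\xi=\psi=P=0$ the Jacobian of $(\xi,\psi)\mapsto z$ has determinant
$4\bar r\ge4r_-$. So for $|z|+P$ below a constant $\eta$, the pair $(\xi,\psi)$
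is a smooth function of $(z,\bar r,P)$ that vanishes at $z=0$, $P=0$. Subtract
the RN equations from Eqs.~(\ref{E2}) and (\ref{E3}), and use
$\bar\sigma_{uv}=ff''/8$. Every remaining term contains a factor $|f|$:
\begin{equation}\label{zeq}
z_{uv}=|f|\,\mathcal F(z,\bar r,P),\qquad \mathcal F(0,\bar r,0)=0 .
\end{equation}
The function $\mathcal F$ is smooth for $r_-\le\bar r\le r_+$. Hence
$\mathcal F$ and $\partial_{\bar r}\mathcal F$ are $O(|z|+P)$. By
Eqs.~(\ref{data1}) and (\ref{data2}), $z$ and its first two derivatives along
the initial rays are $O(PL)$.

Let $m(x)$ be $P$ plus the supremum of $|z|$ over the points of $\mathcal D$
with time at most $x$. Integrate Eq.~(\ref{zeq}) over the past rectangle of a
point $(u,v)$. There $du'dv'=2\,dx'dv'$, and at fixed $x'$ the variable $v'$
ranges over an interval of length at most $2(x-x')$. Thus
\begin{equation}
m(x)\le CPL+C\int_{-\infty}^x(x-x')\,|f(x')|\,m(x')\,dx' .
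\end{equation}
Write $x_+=\max(x,0)$ and $\mu=m/(1+x_+)$. Since $x-x'\le(1+x_+)(1+|x'|)$,
\begin{equation}
\mu(x)\le CPL+C\int_{-\infty}^x(1+|x'|)^2\,|f(x')|\,\mu(x')\,dx' .
\end{equation}
By Eq.~(\ref{fasym}) the kernel is integrable over the whole real line.
Gronwall's inequality gives $\mu\le CPL$. As $x\le KL/2$ in $\mathcal D$,
\begin{equation}\label{zbound}
|z|\le CPL^2 .
\end{equation}
For small $P$ the assumption $|z|+P<\eta$ is therefore never saturated.
Equation (\ref{zeq}) is semilinear, contains no first derivatives, and is
regular at $U=0$ in the coordinates $(U,v)$. Its solution continues as long as
this bound holds, so it exists on all of $\mathcal D$.

Derivatives are estimated in the same way. Integrate Eq.~(\ref{zeq}) once along
a null ray, on which $\int|f|\,du$ or $\int|f|\,dv$ is at most $2(r_+-r_-)$.
This gives $z_u,z_v=O(PL^2)$. Since $\bar r_u=\bar r_v=f/2$, differentiating the
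equation once preserves the factor $|f|$. One more integration gives
$z_{uu},z_{vv}=O(PL^2)$.

For $x\le0$ we need a version that is regular on the event horizon. There the
equation reads $z_{Uv}=VH(UV)\mathcal F$, where $H$ and $\bar r$ are smooth
functions of $UV\in[0,1]$. Each $U$-derivative produces one factor of $V$, and
$\int_0^vV^kdv\le CV^k$. Hence $\partial_U^kz=O(PL^2V^k)$ for $k=1,2$.

To summarize, let $D_1=V^{-1}\partial_U$ for $x\le0$, let $D_1=\partial_u$ for
$x\ge0$, and let $D_2=\partial_v$. Then
\begin{equation}\label{C2}
\xi,\ \psi\ \text{and their first two derivatives along }D_1,D_2
\text{ are }O(PL^2).
\end{equation}
Alice's braking lasts an advanced time $O(1)$, by the same integral as in
Eq.~(\ref{vspent}). It therefore lies in the fixed set $|U|,|v|\le K$, where
Eq.~(\ref{C2}) holds by ordinary continuous dependence. Before entering these
regions both observers simply fall freely.

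We now let the observers follow the same coordinate curves as in Sec.~II, and we
follow Bob until $s=\ell/2$. Radial light rays are unchanged, and so is the swap
(\ref{swap}). Proper times are multiplied by $e^\psi=1+O(PL^2)$.

In the basis $D_1,D_2$ the RN connection coefficients are bounded, and each
observer's velocity has components at most $C/\ell$. To see the latter, note
that $w\le Ca\le C/\ell$. For $x\le0$ we have $V\dot U\asymp1/w\le C$. For
$x\ge0$ Bob has $\dot u\asymp\varepsilon_B/y\le a_B+1/(a_By)\le C/\ell$, because
$y\ge s/a_B$. The unit radial vector $e$ has the same components up to a sign.

The proper acceleration becomes $e^{-\psi}(\alpha+e\cdot\partial\psi)$, so it
changes by $O(PL^2/\ell)$. The Riemann tensor is built from the curvature of the
radial plane, from $\nabla_a\nabla_br/r$ and from $(1-(\nabla r)^2)/r^2$. The
change in each is a sum of terms (\ref{C2}), multiplied by bounded coefficients
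and by at most two velocity components. In either observer's orthonormal frame
we obtain
\begin{equation}\label{riem}
R_{\hat a\hat b\hat c\hat d}-\bar R_{\hat a\hat b\hat c\hat d}
=O(PL^2/\ell^2)=O(P^{1-2\gamma}L^2).
\end{equation}
The RN components are invariant under radial boosts and are of order one.
Finally, $|f|\ge c\ell^2\gg PL^2$ along the signal. Both $r_u=f/2+\xi_u$ and
$r_v=f/2+\xi_v$ are therefore negative there.

\emph{For $\gamma<1/2$ the experiment of Sec.~II can be carried out in the
nonlinear semiclassical solution with data (\ref{data1}) and (\ref{data2}). The
signal meets only trapped spheres and stays in the domain of dependence of the
data. As $P\to0$, the changes in the observers' accelerations and in the
curvature they measure tend to zero.}

This is consistent with the large curvatures found in Ref.~\cite{HHSY}. They
develop closer to the inner horizon, after Bob has finished.

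The gravity of the apparatus is not included in this statement, and for it we
give only an estimate. The signal has a Killing energy of order $\hbar$, like
one Hawking quantum. A laboratory of mass of order $\hbar/\ell$ that brakes by
rocket needs a mass ratio of order $1/\ell$. For the magnetic black hole, where
$\hbar\asymp P^2$, its initial mass is then of order $P^{2-2\gamma}$. This is
much less than the mass, of order $P$, that the hole radiates in one
light-crossing time.

\section{Cloning between the horizons of 2D dilaton black holes}

The second example of Ref.~\cite{GS} is the charged 2D dilaton black hole
\cite{MNY}, with
\begin{equation}
f=1-\frac{2M}{\Lambda}e^{-\Lambda r}+\frac{Q^2}{\Lambda^2}e^{-2\Lambda r}.
\end{equation}
It has no transverse directions, so the laboratories are local for every
$N\ge1$. Set $\Lambda=1$ and shift $r$ so that $r_+=0$. Then
\begin{equation}
f=(1-e^{-r})(1-\rho e^{-r}),\qquad
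\rho=\frac{M-\sqrt{M^2-Q^2}}{M+\sqrt{M^2-Q^2}},
\end{equation}
with $r_-=\ln\rho$, $\kappa_+=(1-\rho)/2$ and $\kappa_-=\kappa_+/\rho$.
Property (a) is evident. Property (b) follows from $f<1-e^{-r}$ and
$f'=e^{-r}(1+\rho-2\rho e^{-r})$. Property (c) holds because $f'$ is a concave
function of $e^{-r}$, and so takes its minimum at an endpoint. Equation
(\ref{main}) and the signal (\ref{swap}) thus carry over unchanged.

For the backreaction, normalize the dilaton $\Phi$ to one on the event horizon,
so that $\bar\Phi=e^{r}$. After the gauge field is eliminated at fixed charge,
the action is
\begin{equation}
I=\frac{\hbar S}{4\pi}\int d^2x\sqrt{-g}
\left[\Phi R+\frac{(\nabla\Phi)^2}{\Phi}+\Phi-\frac\rho\Phi\right].
\end{equation}
Adding the Polyakov term, with $P=N/12S$ as before, gives
\begin{eqnarray}
(\Phi+2P\sigma)_{uv}&=&-\tfrac14e^{2\sigma}(\Phi-\rho/\Phi),\label{D1}\\
2\sigma_{uv}+\frac{2\Phi_{uv}}\Phi-\frac{\Phi_u\Phi_v}{\Phi^2}
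&=&-\tfrac14e^{2\sigma}(1+\rho/\Phi^2).
\end{eqnarray}
Now put $\zeta=\sqrt{1-2P/\Phi}$, $h_P'=2/[\Phi(1+\zeta)]$ and $h_P(1)=0$. The
identities $1-Ph_P'=\zeta$ and $h_P''=-1/(\Phi^2\zeta)$ again cancel the first
derivatives:
\begin{equation}\label{D2}
(2\sigma+h_P(\Phi))_{uv}=e^{2\sigma}
\left[\frac{1-3\rho/\Phi^2}{4\zeta}-\frac{1-\rho/\Phi^2}{2(1+\zeta)}\right].
\end{equation}
By Eqs.~(\ref{D1}) and (\ref{D2}), the pair
$z=(\Phi-\bar\Phi+2P\psi,\ 2\psi+h_P(\Phi)-\ln\bar\Phi)$ satisfies an equation
of the form (\ref{zeq}). The estimates of Sec.~III then apply with $\Phi$ in
place of $r$. The calculation leading to Eq.~(\ref{tR}) applies with $\Phi$ in
place of $r^2$. Consequently Eq.~(\ref{margin}), the four thresholds and the
curvature bound also hold for the 2D dilaton black hole.

\section{Conclusion}

We have found the longest delay for which a qubit can be delivered between the
horizons of a charged black hole, Eq.~(\ref{main}). We have also shown that the
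optimal experiment survives the backreaction of evaporation in the Polyakov
approximation. Suppose that cloning is to be unobservable with working times
$\ell=P^\gamma$ for every $\gamma<1/2$. Letting $\gamma$ approach $1/2$ with
both observers braking, we obtain the necessary condition
\begin{equation}
t_R\ge(1-o(1))\left(\frac1{\kappa_+}+\frac1{\kappa_-}\right)\ln\frac SN .
\end{equation}
This improves the bound of Refs.~\cite{HP,SS} by the factor
$1+\kappa_+/\kappa_-$, which approaches two near extremality. The accepted
retention time (\ref{tR}) violates it for every fixed nonzero subextremal
charge. Unlike the conflict found in Ref.~\cite{GS}, this one does not depend on
what happens at or beyond the inner horizon. Our constants depend on $Q/M$, and
we make no claim about limits in which $Q/M$ tends to $0$ or $1$ together with
$P$. The optimality of Eq.~(\ref{main}) has been proved only for radial
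observers on the stationary background.

The result does not mean that quantum gravity clones states. It means that fast
retrieval, semiclassical physics for the infalling observer and the bound
(\ref{clone}) cannot all hold, and that causal structure and energy limits do
not keep Bob from finding out which one fails. The firewall argument \cite{AMPS}
reaches a related conclusion from the entanglement of outgoing modes, and Ilgin
and Yang \cite{IY} stressed its reliance on distilling the radiation. Our
experiment relies on decoding in the same way. It tolerates a processing time
shorter than the margin (\ref{margin}), but Harlow and Hayden \cite{HH} and
Brown et al.~\cite{Python} have argued that decoding is in general exponentially
hard. Alternatively, the decoding may itself alter the interior, as entanglement
wedge reconstruction implies \cite{Pen} and as Yoshida has discussed for the
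cloning puzzle \cite{Yoshida}. In that case $F_1\to1$ forces $F_2\le2/3$ in the
limit, and Bob observes an order-one failure of semiclassical locality where the
curvature is small. The charged black hole is thus a concrete test for recent
observer-dependent formulations of complementarity \cite{EGH}.

\end{document}
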